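\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{bbm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FM}{\mathrm{FM}}

\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{info}{Informal Theorem}

\title{Free Charges and the Fredenhagen--Marcu Transition for Non-Abelian Gauge Fields with Dynamical Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fredenhagen--Marcu order parameter tests whether a gauge theory with dynamical matter has free charges. For every nontrivial finite gauge group, abelian or not, and every dimension $d\ge3$, we prove that it vanishes at large $\beta$ and small $\kappa$, and that it is positive in the Higgs regime and at strong gauge coupling. Every path between the two regions meets a phase transition in the sense of Yang and Lee. The results extend to Lie groups such as $SU(2)$ and $SU(3)$, broken to a finite non-abelian subgroup by a second Higgs field. The proofs turn the knot decomposition of excitations into a convergent polymer expansion.
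\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and History}

Wilson \cite{Wilson} proposed to detect confinement through the area law for loop observables. This test loses its meaning once the gauge field interacts with charged matter. Matter particles can screen the loop, so one expects a perimeter law whether or not isolated charges exist. Nor is there a sharp distinction between confinement and the Higgs mechanism. If the Higgs field breaks the gauge group completely, both regimes lie in one domain of analyticity, as shown by Osterwalder and Seiler \cite{OS} and by Fradkin and Shenker \cite{FS}. For discrete groups, Fradkin and Shenker predicted a second phase, at weak gauge coupling and weak matter coupling. In this phase charges are free, and a line of transitions cuts it off from the first.

Fredenhagen and Marcu \cite{FM83,FM86} introduced an order parameter for this situation. It is the overlap of the vacuum with a normalized state containing two distant charges, and it should vanish when charges are free and be positive when they are confined or screened. They established this behavior for the group $Z_2$ and proposed it as a confinement criterion for non-abelian theories.

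The non-abelian case has remained open. Phases with free non-abelian charges are standard in the physics literature \cite{ALMP}, but we know of no non-abelian model with dynamical matter in which the order parameter has been proved to vanish. The obstacle is topological. Two vortices of a non-abelian gauge field can interact through linking without ever coming close to each other, so the weak coupling expansion for abelian groups does not apply.

Adhikari \cite{Adh} found a way to treat vortices and matter together. He expands the Higgs interaction in random currents, counts the activated edges as excitations alongside the vortices, and groups all excitations into knots that can be separated by a box. Gauge fixing along the box then splits off the weight of a knot. He used this to compute Wilson loops to leading order in $\beta$. We use the same mechanism to establish the Fredenhagen--Marcu transition, and the separation of the two phases, for all finite groups.

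\subsection{Organization of the Paper}

The rest of the introduction defines the model, reviews earlier work and describes the results. Section \ref{sec:knots} constructs the knot expansion, without reference to a particular model. Section \ref{sec:free} applies it at large $\beta$ and small $\kappa$, and ends with the vanishing of the order parameter. Section \ref{sec:higgs} applies it in the confinement and Higgs regimes. Section \ref{sec:sep} shows that a transition separates the two regions. The appendix contains two counting arguments.

\subsection{Preliminary Notation and Discussion}\label{subsec:prelim}

Let $d\ge3$, let $L$ be even, and let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with the sup distance. We write $B(c,r)$ for the cube of radius $r$ about $c$. The \emph{unit cube at $x$} is $x+\{0,1\}^d$. The edges $(x,x+e_i)$, and the plaquettes with vertices $x,x+e_i,x+e_i+e_j,x+e_j$ for $i<j$, are said to be \emph{based at $x$}.

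We treat two cases together. In the first, the gauge group $\calG$ is a nontrivial finite group, and we put $G=\calG$. In the second, $\calG$ is a compact connected Lie group and $G$ is a nontrivial finite subgroup. Let $\rho$ be a faithful unitary representation of $\calG$ of dimension $D$, and put
\[
u(g)=\operatorname{Re}\operatorname{Tr}\rho(g),\qquad s(g)=u(g)-D\le0 .
\]
A configuration consists of a gauge field $U_e\in\calG$, with $U_{-e}=U_e^{-1}$, and a Higgs field $\phi_x\in\calG$. We write $U_\gamma$ for the ordered product along a path $\gamma$, and $U_p$ for the product around a plaquette, starting at its base. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\beta\sum_p s(U_p)+\kappa\sum_{e=(x,y)}u(\phi_x^{-1}U_e\phi_y)+\lambda\sum_e v(U_e),
\end{equation}
where each plaquette and edge is counted once and $\beta,\kappa\ge0$.

For finite $\calG$ we take $v=0$, and all conditions on $\lambda$ below should be ignored. For a Lie group, $v$ is a continuous real function which attains its maximum exactly on $G$ and satisfies $v(gUg')=v(U)=v(U^{-1})$ for $g,g'\in G$. This is the form taken in the unitary gauge by a second Higgs field whose values have stabilizer conjugate to $G$.

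Let $Z_L=\int e^H\,dU\,d\phi$, with normalized Haar measures. We write $\langle\cdot\rangle_L$ for the associated expectation and $\langle\cdot\rangle$ for its limit as $L\to\infty$. We will show that the limit exists in the regions we consider.

Fix a nontrivial irreducible constituent $\pi$ of $\rho$ which remains irreducible on $G$. The last condition is empty for finite $\calG$. It holds for the defining representation of $SU(2)$ when $G$ is the quaternion group or a binary polyhedral group, and for that of $SU(3)$ when $G$ is the Heisenberg group of order $27$. With $\tr$ the normalized trace, the Wilson line along a path $\gamma$ from $x$ to $y$ is
\[
W_\gamma=\tr\pi(\phi_x^{-1}U_\gamma\phi_y).
\]
For a closed path the Higgs field drops out, and this is the Wilson loop.

Let $\Gamma=\Gamma_{R,T}$ be the boundary of the rectangle $[0,R]\times[-T,T]$ in the first two coordinates. Let $\gamma^+$ be its upper half, which runs from $(0,0)$ through $(0,T)$ and $(R,T)$ to $(R,0)$, and let $\gamma^-$ be the other half. The \emph{Fredenhagen--Marcu ratio} is
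\begin{equation}\label{eq:FM}
\FM(R,T)=\frac{|\langle W_{\gamma^+}\rangle|^2}{\langle W_\Gamma\rangle}
=\frac{\langle W_{\gamma^+}\rangle\langle W_{\gamma^-}\rangle}{\langle W_\Gamma\rangle}.
\end{equation}
The two expressions agree by reflection symmetry. The order parameter is the limit of this ratio for large rectangles.

Positive constants $C,c$ may change from line to line. They may depend on $d$, the groups and the representations. Unless we say otherwise, they do not depend on $L$, $R$, $T$ or the couplings.

\subsubsection{Previous Work: The Ratio in Abelian Models}

For $Z_2$, analyticity at large $\beta$ and small $\kappa$ goes back to Marra and Miracle-Sol\'e \cite{MM}, and charged states were constructed in \cite{FM83}. Barata and Nill \cite{BN} treated $Z_N$ in three dimensions, and Kondo \cite{Kondo} studied $U(1)$. Forsstr\"om \cite{F24} gave a detailed analysis of the ratio for $Z_2$ in the free, confinement and Higgs regimes. More recent work covers the $U(1)$ model with matter of higher charge \cite{F26} and the Potts lattice Higgs model \cite{EFS}. All of these concern abelian gauge groups.

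For pure gauge theories with a finite non-abelian group, Szlach\'anyi and Vecserny\'es \cite{SV} introduced an expansion in terms of knots and addressed analyticity at weak coupling. Cao \cite{Cao} developed the knot decomposition and computed Wilson loops to leading order. Adhikari and Cao \cite{AC} proved exponential decay of correlations. Matter was included in \cite{Adh}.

\subsection{Extension of the Knot Decomposition}

The estimates of \cite{Cao,Adh} have additive errors that grow with the length of the loop. The denominator in \eqref{eq:FM} is exponentially small in that length, so at fixed $\beta$ we need multiplicative estimates. These require a convergent polymer expansion.

The knots of \cite{Cao,Adh} are not directly suited to this, because whether a box separates one knot from all the others is not a condition on pairs. One could merge any two clusters whose boxes overlap. This is a condition on pairs, but a cluster of size $n$ would then exclude a volume of order $n^d$, which its weight $e^{-cn}$ cannot pay for.

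We instead merge two clusters only when the box around the \emph{smaller} one meets the larger one, and we perform all merges in simultaneous rounds. The resulting compatibility relation is a relation on pairs, and the excluded volume is linear in the size of the larger cluster. The smallest knot can always be split off by a box. Letting the smaller of two clusters set their range of interaction is familiar from the multiscale contours of Fr\"ohlich and Spencer \cite{FrSp}.

\subsection{The Free Regime: High $\beta$ and Low $\kappa$}

Here the gauge field is nearly flat and the Higgs field is highly disordered. A Wilson loop costs a bounded amount per unit length. An open line also needs a chain of activated edges between its ends, and this costs a factor of order $\kappa$ per step.

\begin{info}[Informal version of Theorem \ref{thm:free}]
Let $\beta$ be large and $\kappa$ small, and for a Lie group let $\lambda$ be large depending on $\beta$. Then the free energy and all local expectations are analytic in the couplings, and
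\[
\FM(R,T)\le(C\kappa)^R\longrightarrow0\qquad\text{as }R\to\infty,\text{ uniformly in }T\ge R .
\]
\end{info}

\subsection{The Confinement and Higgs Regimes: Low $\beta$ or High $\kappa$}

Here we put $\lambda=0$ and work in the unitary gauge, where the edges are nearly independent. A different non-abelian difficulty appears: two clusters may touch a Wilson line in interlacing places, and their contributions to the ordered product do not commute. The same knots deal with this.

\begin{info}[Informal version of Theorem \ref{thm:higgs}]
The ratio $\FM(R,T)$ converges to a positive limit if $\kappa$ is large, and also if $\kappa>0$ and $\beta$ is small. If $\pi$ is nontrivial on the center of $\calG$, as for the defining representation of $SU(N)$, the threshold for $\beta$ is independent of $\kappa$.
\end{info}

\subsection{The Transition Between the Regimes}

A change in a nonlocal order parameter need not be visible in the partition function. In the present case we show that one cannot pass between the two regions without meeting its zeros.

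\begin{info}[Informal version of Theorem \ref{thm:sep}]
Every continuous path of couplings from the confinement or Higgs regime to the free regime contains a point at which the complex zeros of $Z_L$ accumulate.
\end{info}

We do not determine the location or the order of the transition. Our free regime also requires the unbroken group to be finite, and we make no claim about an unbroken continuous group.

\section{The Knot Expansion}\label{sec:knots}

\subsection{Rigorous Definitions}

\begin{defn}[Hulls]
A \emph{center} of a nonempty set $A\subset\Lambda$ is a site $c$ with $A\subset B(c,2|A|-2)$. For every set that has a center we fix one, and we call $\hat A=B(c,2|A|)$ the \emph{hull} of $A$. If $|A|\le L/40$, we lift $A$ to $\mathbb Z^d$ and take the lexicographically first center. This choice commutes with translations and does not depend on $L$.

Two disjoint sets $A,A'$ with hulls are \emph{linked} if $|A|\le|A'|$ and $\hat A\cap A'\ne\emptyset$, or if the same holds with the roles exchanged.
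\end{defn}

\begin{defn}[Knots]
Let $X\subset\Lambda$. The \emph{blocks} of $X$ at stage $0$ are its singletons. The blocks at stage $j+1$ are obtained by merging each connected component of the graph of links between the blocks at stage $j$. The partition is eventually constant, and we call its members the \emph{final blocks}.

A \emph{knot} is a set with exactly one final block. Two knots $K,K'$ are \emph{compatible} if they are disjoint and there is no $j$ for which a stage $j$ block of $K$ is linked to a stage $j$ block of $K'$.
\end{defn}

The first part of the next lemma shows that this procedure is well defined. Parts (a) and (d) are counterparts of estimates in \cite[Section 4]{Cao}.

\begin{lem}\label{lem:knots}
\begin{enumerate}
\item[(a)] Every block has a center.
\item[(b)] Taking final blocks is a bijection between the subsets of $\Lambda$ and the families of pairwise compatible knots.
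\item[(c)] If $K,K'$ are compatible and $|K|\le|K'|$, then $\hat K\cap K'=\emptyset$. If they are incompatible, their distance is at most $4\min(|K|,|K'|)$.
\item[(d)] At most $C_0^n$ knots of size $n$ contain a given site, where $C_0=C_0(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A singleton is its own center. If $B(c,r)$ meets $B(c',r')$, there is a site $c''$ within distance $r'$ of $c$ and within distance $r$ of $c'$. Then
\[
B(c,r-i)\cup B(c',r'-i)\subset B(c'',r+r'-i)\qquad\text{for }i=0,2 .
\]
Linked blocks have intersecting hulls. Applying this inclusion repeatedly along a spanning tree of a component gives a center for the merged block.

(b) Let $K$ be a final block of $X$. At no stage is a block inside $K$ linked to a block outside $K$, since the two would then be merged. Hulls depend only on the sets, so by induction the stage $j$ blocks of $X$ inside $K$ are the stage $j$ blocks of $K$. Hence the final blocks are knots and are pairwise compatible. Conversely, let $X$ be the union of pairwise compatible knots. By induction its stage $j$ blocks are those of the individual knots, so its final blocks are these knots.

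(c) The first claim says that $K$ and $K'$ are not linked, which is compatibility at a late stage. For the second, we may assume that $K,K'$ are disjoint. They then contain linked blocks $A,A'$, and these are within distance $4\min(|A|,|A'|)$.

Part (d) is proved in Appendix \ref{app}.
\end{proof}

\subsection{The Polymer Expansion}

From now on we fix $\delta=\delta(d)\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
\sum_{n\ge1}(8n+1)^d(C_0e^2\delta)^n\le1 .
\end{equation}
Suppose each knot has a complex weight with $|w(K)|\le\delta^{|K|}$. By Lemma \ref{lem:knots}(c),(d), at most $|K|(8n+1)^dC_0^n$ knots of size $n$ are incompatible with $K$. Therefore
\begin{equation}\label{eq:KPcond}
\sum_{K'\text{ incompatible with }K}|w(K')|\,e^{2|K'|}\le|K|\qquad\text{for every knot }K.
\end{equation}

For a set $\mathcal S$ of knots, let $\Xi(\mathcal S)$ be the sum of $\prod w(K)$ over all pairwise compatible subfamilies of $\mathcal S$. A \emph{cluster} $\calC$ is a set of knots which is connected under incompatibility. We write $\|\calC\|=\sum_{K\in\calC}|K|$ and $\hat\calC=\bigcup_{K\in\calC}\hat K$. We use the following form of the theorem of Koteck\'y and Preiss \cite{KP}.

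\begin{thm}\label{thm:KP}
Assume \eqref{eq:KPcond}. There are numbers $\Phi(\calC)$, each an analytic function of the weights of the knots in $\calC$ which vanishes if one of these weights does, such that $\Xi(\mathcal S)=\exp\sum_{\calC\subset\mathcal S}\Phi(\calC)$ for every $\mathcal S$. For every knot $K$,
\begin{equation}\label{eq:KP}
\sum_{\calC}|\Phi(\calC)|\,e^{\|\calC\|}\le|K| ,
\end{equation}
where the sum is over clusters containing a knot incompatible with $K$.
\end{thm}

A hull $\hat K$ has diameter at most $4|K|$, so Lemma \ref{lem:knots}(c) gives $\operatorname{diam}\hat\calC\le8\|\calC\|$. If $y\in\hat\calC$ and $\|\calC\|=n$, then some knot of $\calC$ contains a site within distance $4n$ of $y$. Applying \eqref{eq:KP} to singletons, we get
\begin{equation}\label{eq:tail}
\sum_{\calC:\ y\in\hat\calC,\ \|\calC\|=n}|\Phi(\calC)|\le(8n+1)^de^{-n}\le Ce^{-n/2}.
\end{equation}

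Knots that wrap around the torus, or that touch two sides of a Wilson loop, cannot be split off. The next lemma treats all knots above a cutoff as an error, and this error is multiplicative.

\begin{lem}[Knot expansion]\label{lem:exp}
Let $n_*\le L/40$ satisfy $L^de^{-n_*}\le1$. Call a knot \emph{small} if $|K|\le n_*$ and \emph{large} otherwise. Let $\Psi$ be a complex function on the subsets of $\Lambda$ with the following properties.
\begin{enumerate}
\item[(i)] $|\Psi(X)|\le A\delta^{|X|}$ for all $X$, for some constant $A$.
\item[(ii)] For each small knot $K$ there is a number $w(K)$, with $|w(K)|\le\delta^{|K|}$, such that $\Psi(K\cup X')=w(K)\Psi(X')$ whenever $X'\cap\hat K=\emptyset$.
\end{enumerate}
Give large knots the weight zero. Then
\[
\sum_{X\subset\Lambda}\Psi(X)=\exp\Big(\sum_\calC\Phi(\calC)\Big)\big(\Psi(\emptyset)+\mathcal E\big),\qquad|\mathcal E|\le2AL^de^{-n_*}.
\]
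\end{lem}

\begin{proof}
Decompose $X$ into its final blocks, and remove the small ones in increasing order of size. By Lemma \ref{lem:knots}(c), the hull of the knot being removed misses all the knots that remain, so (ii) applies at each step. By Lemma \ref{lem:knots}(b),
\[
\sum_X\Psi(X)=\sum_{\mathcal L}\Psi\Big(\bigcup\mathcal L\Big)\,\Xi(\mathcal S_{\mathcal L}).
\]
Here $\mathcal L$ runs over the compatible families of large knots, and $\mathcal S_{\mathcal L}$ is the set of small knots compatible with every member of $\mathcal L$.

The empty family contributes $\Psi(\emptyset)\exp\sum_\calC\Phi(\calC)$. By \eqref{eq:KP}, we have $|\Xi(\mathcal S_{\mathcal L})/\Xi(\mathcal S_\emptyset)|\le\prod_{K\in\mathcal L}e^{|K|}$. Hence
\[
|\mathcal E|\le A\Big(\exp\sum_{K\text{ large}}(e\delta)^{|K|}-1\Big).
\]
The sum in the exponent is at most $L^de^{-n_*}$ by Lemma \ref{lem:knots}(d) and \eqref{eq:delta}.
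\end{proof}

\section{The Free Regime: Large $\beta$ and Small $\kappa$}\label{sec:free}

\subsection{Expansion in Activated Sites}

We begin with a general class of perturbations of a flat gauge field. In Subsections 3.1--3.3, the finite group $G$ is allowed to be trivial.

\begin{defn}[$G$-systems]
Let $M$ be a probability space with a measure preserving action of $G$. A configuration assigns $\sigma_e\in G$ to each edge, with $\sigma_{-e}=\sigma_e^{-1}$, and $\xi_x\in M$ to each site. A gauge transformation $\eta:\Lambda\to G$ acts by $\sigma_{(x,y)}\mapsto\eta_x\sigma_{(x,y)}\eta_y^{-1}$ and $\xi_x\mapsto\eta_x\xi_x$.

A \emph{$G$-system} is given by a bounded, gauge invariant, complex function $b$ of the variables on the unit cube at the origin. Let $b_x$ be its translate to $x$, and let $\one_x$ be the indicator that $\sigma_p=1$ for all plaquettes based at $x$. We put
\[
f_x=b_x-\one_x,\qquad\epsilon=\max_\sigma\|f_x(\sigma,\cdot)\|_{L^{2^d}(d\xi)} .
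\]
\end{defn}

For an observable $O$, define
\begin{align*}
\calZ[O]&=|G|^{-L^d}\sum_\sigma\int O\prod_xb_x\,d\xi,\\
\Psi^O(X)&=|G|^{-L^d}\sum_\sigma\int O\prod_{x\in X}f_x\prod_{x\notin X}\one_x\,d\xi .
\end{align*}
Then $\calZ[O]=\sum_X\Psi^O(X)$, and expectations are given by $\langle O\rangle_L=\calZ[O]/\calZ[1]$. We write $\Psi=\Psi^1$. The sites of $X$ are called \emph{activated}. As in \cite{Adh}, they account both for vortices and for the matter interaction.

Put $q=|G|^{\binom d2}$. Flat configurations on the torus number $|G|^{L^d-1}|\mathrm{Hom}(\mathbb Z^d,G)|$, so
\begin{equation}\label{eq:N}
\Psi(\emptyset)=N:=|\mathrm{Hom}(\mathbb Z^d,G)|/|G| .
\end{equation}
This is the partition function of the torus in the topological theory of Dijkgraaf and Witten \cite{DW}. If $G$ is nontrivial then $N\ge(2|G|-1)/|G|>1$.

Unit cubes at sites of the same parity class share no vertex, and there are $2^d$ classes. H\"older's inequality therefore gives
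\begin{equation}\label{eq:holder}
\int\prod_{x\in X}|f_x|\,d\xi\le\epsilon^{|X|}\qquad\text{for every }\sigma .
\end{equation}
By Lemma \ref{lem:count}(a) in the appendix, at most $|G|^{L^d+d-1}q^{|X|}$ configurations $\sigma$ satisfy $\prod_{x\notin X}\one_x=1$. Thus
\begin{equation}\label{eq:apriori}
|\Psi^O(X)|\le\|O\|_\infty|G|^{d-1}(q\epsilon)^{|X|}.
\end{equation}

\subsection{Splitting Along a Cube}

Let $B=B(c,r)$ with $2\le r\le L/20$, and put $B^\circ=B(c,r-1)$ and $\partial B=B\setminus B^\circ$. An edge or plaquette is \emph{inner} if it has a vertex in $B^\circ$. The \emph{inner variables} are the $\sigma_e$ on inner edges and the $\xi_x$ for $x\in B^\circ$. The following is our version of the splitting lemma of \cite{Adh}.

\begin{lem}\label{lem:split}
Let $K\subset B(c,r-2)$ and $X'\cap B=\emptyset$. Let $O_1$ be a gauge invariant function of the sites of $B^\circ$ and the edges between them, and let $O_2$ be independent of the inner variables. Then
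\[
\Psi^{O_1O_2}(K\cup X')=w\,\Psi^{O_2}(X'),\qquad|w|\le\|O_1\|_\infty(q\epsilon)^{|K|},
\]
where $w$ depends only on $B$, $K$ and $O_1$.
\end{lem}

\begin{proof}
Inner plaquettes lie in $B$, so they are not based in $X'$. The unit cubes at sites of $X'$ miss $B^\circ$, and those at sites of $K$ lie in $B^\circ$. The factors of the integrand which involve inner variables are therefore $O_1$, the $f_x$ with $x\in K$, and the indicators $\one\{\sigma_p=1\}$ for inner plaquettes not based in $K$. Let $I_K$ be the result of summing and integrating their product over the inner variables. It is a function of the edges of $\partial B$.

The remaining factors are the same as the corresponding factors in $\Psi^{O_2}(X')$. They force $\sigma_p=1$ on every plaquette of $\partial B$. Since $d\ge3$, the surface $\partial B$ is simply connected. Hence $\sigma_{(x,y)}=\eta_x\eta_y^{-1}$ on $\partial B$ for some $\eta$. By gauge invariance, $I_K$ equals its value $I_K(1)$ for the trivial boundary configuration.

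Lemma \ref{lem:count}(b) and \eqref{eq:holder} give $|I_K(1)|\le\|O_1\|_\infty|G|^{|B^\circ|}(q\epsilon)^{|K|}$. By the same lemma, the corresponding quantity in $\Psi^{O_2}(X')$, where $K$ and $O_1$ are absent, equals $|G|^{|B^\circ|}$. The claim holds with $w=|G|^{-|B^\circ|}I_K(1)$.
\end{proof}

\subsection{The Infinite Volume Limit}

Set $\epsilon_0=\delta/(26q)$.

\begin{lem}\label{lem:limit}
Consider a $G$-system with $\epsilon\le\epsilon_0$. There are $L_0,C,c$, depending only on $d$ and $|G|$, such that the following hold for $L\ge L_0$.
\begin{enumerate}
\item[(a)] There is a number $\psi$, independent of $L$, with $|e^{-L^d\psi}\calZ[1]-N|\le Ce^{-cL}$.
\item[(b)] Let $F$ be a cube that embeds in $\Lambda$. Let $O$ be a gauge invariant function of the unit cubes at the sites of $F$, with $|O|\le1$. Then $\langle O\rangle_L$ has a limit $\langle O\rangle$, and $|\langle O\rangle_L-\langle O\rangle|\le C^{|F|}e^{-cL}$.
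\end{enumerate}
If $b$ depends analytically on parameters, in a region where $\epsilon\le\epsilon_0$, then so do $\psi$ and $\langle O\rangle$.
\end{lem}

\begin{proof}
Take $n_*=\lfloor L/40\rfloor$.

(a) By \eqref{eq:apriori}, and by Lemma \ref{lem:split} with $B=\hat K$, the function $\Psi$ satisfies the hypotheses of Lemma \ref{lem:exp} with $A=|G|^{d-1}$. A cluster with $\|\calC\|\le n_*$ has $\operatorname{diam}\hat\calC\le L/5$. It lifts to $\mathbb Z^d$, and $\Phi(\calC)$ is independent of $L$ and invariant under translations. Let $\psi$ be the sum of $\Phi(\calC)$ over the translation classes of clusters in $\mathbb Z^d$. By \eqref{eq:tail} this sum converges, and the sum over clusters on the torus equals $L^d\psi+O(L^de^{-n_*/2})$. This proves (a).

(b) We treat a source term $zO$ as an activation of all of $F$. Define
\[
\Psi_z(X)=\Psi(X)+z\,\one\{F\subset X\}\sum_{X\setminus F\subset X_0\subset X}\Psi^O(X_0),
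\]
so that $\sum_X\Psi_z(X)=\calZ[1+zO]$. Let $|z|\le z_0:=(\delta/4)^{|F|}$. Since $q\epsilon\le\delta/2$, the second term is at most
\[
z_0\,2^{|F|}|G|^{d-1}(\delta/2)^{|X|-|F|}=|G|^{d-1}(\delta/2)^{|X|}.
\]
Thus (i) of Lemma \ref{lem:exp} holds for $\Psi_z$.

Next let $K$ be small and $X'\cap\hat K=\emptyset$. The sets $K$ and $X'$ are at distance greater than $2$. So if $F\subset K\cup X'$, then $F\subset K$ or $F\subset X'$. We apply Lemma \ref{lem:split}, with $O_1=O$ in the first case and $O_2=O$ in the second. This gives (ii), with a weight $w_z(K)$ that differs from $w(K)$ only if $F\subset K$. The computation above shows that $|w_z(K)|\le\delta^{|K|}$.

We now differentiate the logarithm of the formula of Lemma \ref{lem:exp} at $z=0$. Cauchy's estimate gives
\[
\langle O\rangle_L=\sum_\calC\partial_z\Phi_z(\calC)\big|_{z=0}+O(z_0^{-1}L^de^{-n_*}).
\]
Only clusters with a knot containing $F$ contribute. By Cauchy's estimate and \eqref{eq:tail}, those with $\|\calC\|>n_*$ contribute $O(z_0^{-1}e^{-n_*/2})$. The other terms do not depend on $L$. This proves (b).

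The series for $\psi$ and $\langle O\rangle$ have analytic terms and converge uniformly, which gives the last claim.
\end{proof}

We next put the model \eqref{eq:H} in this form. For Haar almost every $U\in\calG$ there is a unique $\sigma\in G$ maximizing $u(U\sigma^{-1})$. This is clear for finite $\calG$. For a connected Lie group, ties lie in the zero sets of finitely many nonzero real analytic functions. Write
\[
U_e=h_e\sigma_e\qquad\text{for }e=(x,x+e_i),
\]
where $h_e$ lies in the set $\mathcal V$ of elements for which the maximizer is $1$. The set $\mathcal V$ is invariant under conjugation by $G$, and $v(U_e)=v(h_e)$. For finite $\calG$ we simply have $h_e=1$.

Let $\xi_x$ consist of $\phi_x$ and the $h_e$ for the edges based at $x$. We give $\phi_x$ the Haar measure, and each $h_e$ the probability measure proportional to $e^{\lambda v(h)}dh$ on $\mathcal V$. The group $G$ acts by left multiplication on $\phi_x$ and by conjugation on the $h_e$. Finally, let
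\[
b_x=\exp\Big(\beta\sum_{p\text{ based at }x}s(U_p)+\kappa\sum_{e=(x,y)\text{ based at }x}u(\phi_x^{-1}U_e\phi_y)\Big).
\]
This defines a $G$-system with the same expectations as \eqref{eq:H}. Moreover $Z_L=a^{L^d}\calZ[1]$, where $a>0$ does not depend on $L$.

\begin{lem}\label{lem:region}
There are $\beta_0$, $\kappa_0>0$ and a function $\lambda_0(\beta)$ such that on
\[
\calF=\{\beta>\beta_0,\ 0\le\kappa<\kappa_0,\ \lambda>\lambda_0(\beta)\}
\]
we have $\epsilon<\epsilon_0$ and $\big\|\,\|\pi(h_e)-1\|\,\big\|_{L^{2^d}}<\epsilon_0$.
\end{lem}

\begin{proof}
If all $h_e=1$, then $|f_x|\le e^{dD\kappa}-1+e^{dD\kappa-c\beta}$, because $s\le-c$ on $G\setminus\{1\}$. Choose $\beta_0$ and $\kappa_0$ to make this less than $\epsilon_0/2$. On the closure of $\mathcal V$, the function $v$ is maximal only at $1$. Hence $h_e\to1$ in probability as $\lambda\to\infty$. For fixed $\beta$, the function $b_x$ is bounded and uniformly continuous in $h$, uniformly in $\kappa<\kappa_0$. This gives $\lambda_0(\beta)$.
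\end{proof}

\begin{rmk}\label{rmk:complex}
Lemma \ref{lem:limit} also applies in a complex neighborhood of each point of $\calF$. Indeed, we can keep the measure on $M$ fixed and absorb the change of all three couplings into $b_x$, which then changes little in the supremum norm. Also, the measure is gauge invariant, so any local observable may be replaced by its average over gauge transformations. Thus $\langle\cdot\rangle_L$ converges on all bounded local observables.
\end{rmk}

\subsection{Analysis of the Wilson Loop}

\begin{lem}\label{lem:perim}
There are $R_0$ and $C$ such that $|\langle W_{\Gamma_{R,R}}\rangle|\ge e^{-CR}$ throughout $\calF$ for all $R\ge R_0$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_{R,R}$, and take $L=2R^{d+1}$ and $n_*=\lfloor R/6\rfloor$. In $\calZ[W_\Gamma]$, expand each $b_x=\one_x+f_x$. For each edge of $\Gamma$, also expand
\[
\pi(U_e)=\pi(\sigma_e)+\big(\pi(U_e)-\pi(\sigma_e)\big).
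\]
Call $x$ activated if the second term is chosen in $b_x$ or for an edge based at $x$. Let $\Psi_\Gamma(X)$ be the sum of the terms whose activated set is $X$. Since $\Gamma$ is contractible, $\Psi_\Gamma(\emptyset)=N$.

At most two edges $e,e'$ of $\Gamma$ are based at $x$, and $\|\pi(h_e)-1\|\le2$. The norms of the possible choices at an activated site therefore sum to at most
\[
9|f_x|+2\|\pi(h_e)-1\|+2\|\pi(h_{e'})-1\| .
\]
This function has $L^{2^d}$ norm at most $13\epsilon_0$. The proof of \eqref{eq:apriori} now gives $|\Psi_\Gamma(X)|\le|G|^{d-1}\delta^{|X|}$.

Let $K$ be a small knot and $B=\hat K$. The radius of $B$ is at most $R/3$. Hence $\Gamma$ either has no inner edges, or its inner edges form a single arc between two sites $y,y'\in\partial B$. In the first case Lemma \ref{lem:split} applies and gives the weight $w(K)$ found there.

In the second case we repeat the proof of Lemma \ref{lem:split}, including in $I_K$ the ordered product of the matrices along the arc. Then $I_K$ is a matrix. For the boundary configuration given by $\eta$, gauge covariance yields
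\[
I_K=\pi(\eta_y)\,I_K(1)\,\pi(\eta_{y'})^{-1}.
\]
Constant gauge transformations preserve the trivial boundary configuration. So $I_K(1)$ commutes with $\pi(G)$, and it is a scalar by Schur's lemma. When $K$ is absent, $I_\emptyset(1)$ is $|G|^{|B^\circ|}$ times the identity, by Lemma \ref{lem:count}(b). Thus (ii) of Lemma \ref{lem:exp} holds with a scalar weight $w_\Gamma(K)$, and $|w_\Gamma(K)|\le(13q\epsilon_0)^{|K|}\le\delta^{|K|}$.

Apply Lemma \ref{lem:exp} to $\Psi_\Gamma$ and to $\Psi$, with the same cutoff. As $R\to\infty$ we obtain, uniformly in $\calF$,
\[
\langle W_\Gamma\rangle_L=\exp\Big(\sum_\calC\big(\Phi_\Gamma(\calC)-\Phi(\calC)\big)\Big)(1+o(1)).
\]
Only clusters for which $\hat\calC$ meets $\Gamma$ contribute. By \eqref{eq:tail}, the exponent has modulus at most $CR$. Finally, Lemma \ref{lem:limit}(b) gives $|\langle W_\Gamma\rangle_L-\langle W_\Gamma\rangle|\le C^{R^d}e^{-cR^{d+1}}$, which is negligible in comparison.
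\end{proof}

\subsection{Random Currents and the Open Line}

To bound the numerator of \eqref{eq:FM}, we use the random currents of \cite{Adh} in their probabilistic form.

\begin{lem}\label{lem:current}
Let $Q$ be a local observable with $|Q|\le1$ which depends linearly on the entries of $\pi(\phi_y)$, or on those of $\pi(\phi_y^{-1})$. Suppose that $Q$ does not otherwise depend on the Higgs field at distance less than $R$ from $y$. Then $|\langle Q\rangle_L|\le(4dD\kappa)^R$.
\end{lem}

\begin{proof}
Write $u_e$ for the Higgs term on the edge $e$, so that $0\le u_e+D\le2D$. Given the fields, let $I(e)$ be independent Poisson variables with means $\kappa(u_e+D)$. In the joint law, the factor $e^{\kappa u_e}$ is replaced, up to a constant, by $(\kappa(u_e+D))^{I(e)}/I(e)!$. Let $S$ be the set of sites connected to $y$ by edges with $I(e)>0$.

Condition on $U$ and $I$. Since $u$ is a class function, the conditional law of $\phi$ is unchanged if we replace $\phi_x$ by $\phi_xg$ for all $x\in S$. Suppose that $S$ contains no site at distance $R$ or more from $y$. Averaging over $g\in\calG$ then shows that $Q$ has conditional mean zero, because $\int\pi(g)\,dg=0$.

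Otherwise there is a self-avoiding path of $R$ edges from $y$ on which $I>0$. This has probability at most $(2d)^R(2D\kappa)^R$.
\end{proof}

We can now state the main result of this section. Reflection positivity allows us to cover all $T\ge R$, in the spirit of \cite{FM83}.

\begin{thm}\label{thm:free}
In $\calF$ the infinite volume limit exists. The free energy $\lim L^{-d}\log Z_L$ and the expectations of bounded local observables are real analytic in the couplings. There are constants $C_1$ and $R_0$ such that, throughout $\calF$, we have $\langle W_{\Gamma_{R,T}}\rangle>0$ and
\[
\FM(R,T)\le(C_1\kappa)^R\qquad\text{for all }T\ge R\ge R_0 .
\]
In particular, after decreasing $\kappa_0$ so that $C_1\kappa_0<1$, the order parameter vanishes in $\calF$.
\end{thm}

\begin{proof}
The first two claims follow from Lemmas \ref{lem:limit} and \ref{lem:region} and Remark \ref{rmk:complex}.

Let $\Theta$ be the reflection of the fields in the hyperplane $x_2=0$. On the torus, given the fields in the hyperplanes $x_2=0$ and $x_2=L/2$, the two halves are independent and their laws are mirror images. Hence
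\begin{equation}\label{eq:RP}
(A,A')=\big\langle\tr\big(A\,(\Theta A')^*\big)\big\rangle
\end{equation}
is a positive semidefinite form on matrix valued local functions of the half space $x_2\ge0$.

Put $V_e=\phi_x^{-1}U_e\phi_y$ for $e=(x,y)$, so that $W_\gamma=\tr\pi(V_\gamma)$. Fix $R$, and let $A_T=\pi(V_{\gamma^+})$ for the rectangle $\Gamma_{R,T}$. Then
\[
\ell(T):=(A_T,A_T)=\langle W_{\Gamma_{R,T}}\rangle\ge0,\qquad\ell(0)=1 .
\]
By translation invariance $\ell(T)=(A_{T-1},A_{T+1})$, so $\ell(T)^2\le\ell(T-1)\ell(T+1)$ for $T\ge1$. It follows that if one $\ell(T)$ vanishes, then $\ell(T)=0$ for all $T\ge1$. Lemma \ref{lem:perim} excludes this. The ratios $\ell(T+1)/\ell(T)$ are therefore defined and nondecreasing, and
\begin{equation}\label{eq:convex}
\ell(T)/\ell(T-R)\ge\ell(R)/\ell(0)\ge e^{-CR}.
\end{equation}

Now translate $\gamma^+$ so that its ends lie at height $-R$. Let $J_1$ be the value of $\pi(V)$ along the segment from $(0,-R)$ to $(0,0)$, and $J_2$ its value along the segment from $(R,0)$ to $(R,-R)$. Then
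\[
\langle W_{\gamma^+}\rangle=\langle\tr(A_{T-R}J_2J_1)\rangle=(A_{T-R},A'),\qquad A'=(\Theta J_1)^*(\Theta J_2)^* .
\]
We have $(A',A')=\langle\tr(\pi(V_{\gamma_1})\pi(V_{\gamma_2}))\rangle$, where $\gamma_1$ is the segment from $(0,-R)$ to $(0,R)$ and $\gamma_2$ is the segment from $(R,R)$ to $(R,-R)$. This observable involves the Higgs field only at the four endpoints, once at each. These points are at distance at least $R$ from each other. Lemma \ref{lem:current} gives $(A',A')\le(4dD\kappa)^R$.

By the Cauchy--Schwarz inequality and \eqref{eq:convex},
\[
\FM(R,T)\le\frac{\ell(T-R)\,(A',A')}{\ell(T)}\le(4dDe^C\kappa)^R. \qedhere
\]
\end{proof}

\section{The Confinement and Higgs Regimes}\label{sec:higgs}

\subsection{Model and Some Preliminary Discussion}

In this section $\lambda=0$, and the subgroup $G$ plays no role. In terms of $V_e=\phi_x^{-1}U_e\phi_y$, the Hamiltonian does not depend on $\phi$. Let $\mathbb E$ be the expectation under which the $V_e$ are independent with law $\nu_\kappa\propto e^{\kappa u(g)}dg$. Following \cite{OS}, we expand the plaquette terms:
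\[
b_x=\exp\Big(\beta\sum_{p\text{ based at }x}s(V_p)\Big)=1+f_x .
\]
This is a system for the trivial group, in which $\xi_x$ consists of $\phi_x$ and the $V_e$ based at $x$. In particular $N=1$.

We have $|f_x|\le\min(1,C\beta)$, and $f_x=0$ when all $V_e=1$. Since $\rho$ is faithful, $\nu_\kappa$ concentrates at $1$ as $\kappa\to\infty$. Hence $\epsilon\le C\beta$, and $\epsilon\to0$ as $\kappa\to\infty$ for fixed $\beta$. For finite $\calG$ this convergence is uniform in $\beta$. We can therefore choose $\beta_1>0$ and a function $\kappa_1(\beta)$, constant if $\calG$ is finite, such that $\epsilon<\epsilon_0$ on
\[
\calO=\{\lambda=0,\ \beta<\beta_1\}\cup\{\lambda=0,\ \kappa>\kappa_1(\beta)\}.
\]
As in Remark \ref{rmk:complex}, Lemma \ref{lem:limit} applies in a neighborhood in $\mathbb C^3$ of each point of $\calO$. This recovers the analyticity found in \cite{OS,FS}.

The measure $\nu_\kappa$ is invariant under conjugation and inversion. Hence $\mathbb E\,\pi(V_e)$ is a real multiple $\theta=\theta(\kappa)$ of the identity. The coefficient of $\kappa^n$ in $\int\operatorname{Tr}\pi(g)\,e^{\kappa u(g)}dg$ is a positive multiple of the multiplicity of the trivial representation in $\pi\otimes(\rho\oplus\bar\rho)^{\otimes n}$. This multiplicity is zero for $n=0$ and positive for $n=1$. Also $\theta\to1$ as $\kappa\to\infty$. So $\theta$ has a simple zero at $\kappa=0$, and
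\begin{equation}\label{eq:theta}
\theta(\kappa)\ge c\min(1,\kappa).
\end{equation}

For $\kappa>0$, and for $\gamma$ equal to $\Gamma$, $\gamma^+$, $\gamma^-$ or the empty path (with $W_\emptyset=1$), define
\[
\Psi_\gamma(X)=\theta^{-|\gamma|}\,\mathbb E\Big[W_\gamma\prod_{x\in X}f_x\Big].
\]
Then $\Psi_\gamma(\emptyset)=1$ and
\begin{equation}\label{eq:ratio}
\langle W_\gamma\rangle_L=\theta^{|\gamma|}\,\frac{\sum_X\Psi_\gamma(X)}{\sum_X\Psi_\emptyset(X)} .
\end{equation}

\subsection{Bounding the Weights}

Let $n_0=d2^{d-1}$ be the number of edges of a unit cube. We consider the following three situations:
\begin{enumerate}
\item[(H)] $\kappa>\kappa_1(\beta)$.
\item[(C1)] $\kappa>0$ and $\beta<\beta_1\min(1,\kappa)^{n_0}$.
\item[(C2)] $\kappa>0$ and $\beta<\beta_1$, and $\pi$ is nontrivial on the center of $\calG$.
\end{enumerate}

\begin{lem}\label{lem:weights}
After decreasing $\beta_1$ and increasing $\kappa_1(\beta)$, the following holds in each of the three situations. If $R\ge\max(1,\log(1/\kappa))$, $T\ge R$ and $L\ge4T$, then $|\Psi_\gamma(X)|\le\delta^{|X|}$ for all $X$ and all four choices of $\gamma$.
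\end{lem}

\begin{proof}
Let $E(X)$ be the set of edges of the unit cubes at the sites of $X$. Let $j$ be the number of edges of $\gamma$ in $E(X)$, so that $j\le n_0|X|$. Each of the other edges of $\gamma$ averages to $\theta$ times the identity. Hence
\[
\Psi_\gamma(X)=\theta^{-j}Y(\kappa),\qquad
Y(\kappa)=\mathbb E\Big[\tr\prod_{e\in\gamma\cap E(X)}\pi(V_e)\prod_{x\in X}f_x\Big],
\]
with the product taken in the order of $\gamma$. By \eqref{eq:holder}, $|\Psi_\gamma(X)|\le(\epsilon\theta^{-n_0})^{|X|}$. Together with \eqref{eq:theta}, this settles (H) and (C1). It also settles (C2) for $\kappa\ge\kappa_2$, where $\kappa_2\in(0,1]$ is the constant chosen next.

Choose $\kappa_2$ so that $\int|e^{\kappa u}|\,dg\le2\,|\int e^{\kappa u}dg|$ for complex $|\kappa|\le\kappa_2$. On this disc $Y$ is analytic and $|Y|\le(C\beta)^{|X|}$. We claim that in situation (C2),
\begin{equation}\label{eq:order}
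Y\text{ vanishes at }\kappa=0\text{ to order at least }j-2d^2|X|/R .
\end{equation}
Given this, the Schwarz lemma and \eqref{eq:theta} yield, for $0<\kappa<\kappa_2$,
\[
|\Psi_\gamma(X)|\le(c\kappa)^{-j}(C\beta)^{|X|}(\kappa/\kappa_2)^{j-2d^2|X|/R}\le(C\beta)^{|X|}\kappa^{-2d^2|X|/R}.
\]
Since $\kappa^{-1/R}\le e$, this is at most $\delta^{|X|}$ when $\beta_1$ is small.

We prove \eqref{eq:order} by a version of the center symmetry argument for the area law at strong coupling. As $\theta$ has a simple zero, it suffices to show that
\begin{equation}\label{eq:unnorm}
\int W_\gamma\prod_{x\in X}f_x\prod_ee^{\kappa u(V_e)}\,dV
\end{equation}
vanishes to order at least $|\gamma|-2d^2|X|/R$. Expand the exponentials, and consider a term whose integral is not zero. Let $S$ be the set of edges that carry a positive power of $\kappa$ in this term. Let $g_0$ be a central element for which the scalar $\pi(g_0)$ is not $1$.

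A \emph{slab} is the set of all edges $(x,x+e_i)$ with given $i$ and given $x_i$. Call two edges of a slab adjacent if they are opposite sides of a plaquette based in $X$. Multiplying $V_e$ by $g_0$ on one connected component of a slab preserves the Haar measure and every $f_x$ with $x\in X$. If the component contains exactly one edge of $\gamma$, this operation multiplies $W_\gamma$ by $\pi(g_0)^{\pm1}$. Such a component must therefore contain an edge of $S$, since otherwise the integral would vanish.

Each slab contains at most two edges of $\gamma$, and if there are two, they are at distance at least $R$. Call the slab \emph{exceptional} if they lie in the same component. An exceptional slab is crossed by at least $R$ plaquettes based in $X$, and each plaquette crosses two slabs. So there are at most $d^2|X|/R$ exceptional slabs. Every other slab contains at least as many edges of $S$ as of $\gamma$. Hence $|S|\ge|\gamma|-2d^2|X|/R$, which proves the claim about \eqref{eq:unnorm}.
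\end{proof}

\subsection{The Limit of the Ratio}

\begin{thm}\label{thm:higgs}
Let $\lambda=0$, and suppose that (H), (C1) or (C2) holds. Then there is a number $\FM_\infty>0$ such that $\FM(R,T)\to\FM_\infty$ as $R\to\infty$, uniformly in $R\le T\le R^2$.
\end{thm}

\begin{proof}
Take $L=2R^{3d}$ and $n_*=\lfloor R/6\rfloor$. Let $K$ be a small knot, $B=\hat K$, and $X'\cap B=\emptyset$. The inner edges of $\gamma$ form a single arc $\alpha$, which may be empty. The functions $f_x$ with $x\in K$ depend only on inner edges, and those with $x\in X'$ do not depend on inner edges.

The matrix $\mathbb E[\pi(V_\alpha)\prod_{x\in K}f_x]$ commutes with $\pi(\calG)$, since the law of $V$ and the functions $f_x$ are invariant under simultaneous conjugation. It is therefore a scalar, which we write as $\theta^{|\alpha|}w_\gamma(K)$. By independence,
\[
\Psi_\gamma(K\cup X')=w_\gamma(K)\Psi_\gamma(X').
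\]
The weight $w_\gamma(K)$ depends on $\gamma$ only through $\alpha$. Taking $X'=\emptyset$ shows that $w_\gamma(K)=\Psi_\gamma(K)$. By Lemma \ref{lem:weights}, both hypotheses of Lemma \ref{lem:exp} hold. So \eqref{eq:ratio} becomes
\begin{equation}\label{eq:lines}
\langle W_\gamma\rangle_L=\theta^{|\gamma|}\exp\Big(\sum_\calC\big(\Phi_\gamma(\calC)-\Phi_\emptyset(\calC)\big)\Big)(1+o(1)).
\end{equation}
By \eqref{eq:tail}, this has modulus at least $e^{-C(\kappa)R^2}$. By Lemma \ref{lem:limit}(b), it differs from $\langle W_\gamma\rangle$ by at most $C^{R^{2d}}e^{-cR^{3d}}$. Hence \eqref{eq:lines} holds for $\langle W_\gamma\rangle$ as well.

The powers of $\theta$ cancel in \eqref{eq:FM}, and we are left with
\[
\FM(R,T)=\exp\Big(\sum_{n\ge1}S_n\Big)(1+o(1)),\qquad
S_n=\sum_{\|\calC\|=n}\big(\Phi_{\gamma^+}+\Phi_{\gamma^-}-\Phi_\Gamma-\Phi_\emptyset\big)(\calC).
\]
If $\hat\calC$ misses $\gamma^-$, then $\Phi_{\gamma^-}(\calC)=\Phi_\emptyset(\calC)$ and $\Phi_{\gamma^+}(\calC)=\Phi_\Gamma(\calC)$, so $\calC$ does not contribute. The same holds if $\hat\calC$ misses $\gamma^+$. By \eqref{eq:tail}, $|S_n|\le CR^2e^{-n/2}$, so the sum over $n>R/20$ tends to zero.

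Now let $n\le R/20$. A contributing set $\hat\calC$ has diameter at most $8n$ and meets both halves of $\Gamma$. It therefore lies within distance $16n$ of one of the points $(0,0)$ and $(R,0)$. In these neighborhoods the three paths are a straight line and its two halves. Thus $S_n$ does not depend on $R$ or $T$ once $R\ge20n$, and $|S_n|\le Cne^{-n/2}$ by \eqref{eq:tail}.

It follows that $\FM(R,T)$ converges to the exponential of an absolutely convergent series, which is not zero. The ratio is nonnegative because the form \eqref{eq:RP} is positive semidefinite. So the limit is positive.
\end{proof}

\begin{rmk}
If $\pi$ is trivial on the center, one expects that the gauge field alone can screen the Wilson line, and then competes with the Higgs field when $\kappa$ is much smaller than $\beta$. This is why (C2) contains a condition on the center. We do not prove that the condition is necessary.
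\end{rmk}

\section{Separation of the Two Regimes}\label{sec:sep}

The partition function $Z_L$ is an entire function of $(\beta,\kappa,\lambda)$, and it is positive at real points. Following Yang and Lee \cite{YL}, we make the following definition.

\begin{defn}
A real point is \emph{regular} if it has a complex neighborhood in which $Z_L$ has no zeros for all sufficiently large even $L$. Otherwise it is a \emph{transition point}.
\end{defn}

The two regimes are distinguished by the constant $N$ in Lemma \ref{lem:limit}(a). The use of such a constant to count phases on a torus goes back to Borgs and Koteck\'y \cite{BK}. Here it counts flat connections.

\begin{thm}\label{thm:sep}
Every point of $\calF$ and of $\calO$ is regular. Every continuous path from a point of $\calO$ to a point of $\calF$ contains a transition point.
\end{thm}

\begin{proof}
In a complex neighborhood of each point of $\calF$ or $\calO$, Lemma \ref{lem:limit}(a) gives
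\begin{equation}\label{eq:ZL}
Z_L=e^{L^d\tilde\psi}\big(N+O(e^{-cL})\big)
\end{equation}
uniformly, with $\tilde\psi$ analytic and independent of $L$. The constant $N$ equals $1$ near $\calO$. Near $\calF$ it is given by \eqref{eq:N} and is greater than $1$. In particular these points are regular.

Suppose that a path from $P_0\in\calO$ to $P_1\in\calF$ consists of regular points. By compactness, we can cover it by finitely many open balls in $\mathbb C^3$, centered on the path, such that for large $L$ the function $Z_L$ has no zeros in the concentric balls of twice the radius. Let $\Omega$ be the union of the smaller balls. It is connected. In the rest of the proof, constants may depend on $\Omega$.

On each doubled ball, choose the branch of $\log Z_L$ which is real at real points. The intersection of two such balls is convex and, if nonempty, contains a real point. So the branches agree. We have $\operatorname{Re}\log Z_L\le CL^d$ on each doubled ball and $|\log Z_L|\le CL^d$ at its center. The Borel--Carath\'eodory inequality gives $|\log Z_L|\le CL^d$ on $\Omega$. Therefore
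\[
F_L=\log Z_{2L}-2^d\log Z_L
\]
is analytic on $\Omega$ and bounded by $CL^d$.

On a small ball $\Omega_0\subset\Omega$ about $P_0$, equation \eqref{eq:ZL} shows that $F_L$ is within $Ce^{-cL}$ of a constant in $2\pi i\mathbb Z$. This constant is zero, because $F_L(P_0)$ is real. Iterating Hadamard's three circles theorem along a chain of balls in $\Omega$, we find $t\in(0,1)$, independent of $L$, such that
\[
|F_L(P_1)|\le\Big(\sup_{\Omega_0}|F_L|\Big)^{t}\Big(\sup_\Omega|F_L|\Big)^{1-t}\le Ce^{-ctL}L^d\longrightarrow0 .
\]
On the other hand, taking absolute values in \eqref{eq:ZL} at $P_1$ gives $F_L(P_1)\to(1-2^d)\log N$. This is not zero, which is a contradiction.
\end{proof}

\appendix
\section{Details on Counting}\label{app}

We first count knots.

\begin{proof}[Proof of Lemma \ref{lem:knots}(d)]
Let $K$ be a knot of size $n$. We build a spanning tree on $K$ by following the merges. Whenever a component of blocks is merged, choose a spanning tree of its link graph, rooted at a largest block. Call the other blocks of the component \emph{absorbed}. Each absorbed block $A$ is linked to its parent, so we can join a site of $A$ to a site of the parent by a tree edge of length at most $4|A|$.

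An absorbed block becomes part of a block at least twice as large. Hence the $i$th absorbed block containing a given site has size at least $2^{i-1}$. Summing over all absorbed blocks,
\[
\sum_A\log|A|\le\sum_A|A|^{1/2}=\sum_{y\in K}\sum_{A\ni y}|A|^{-1/2}\le n\sum_{i\ge0}2^{-i/2}\le4n .
\]
The product of the lengths of the tree edges is thus at most $(4e^4)^n$.

The knot is determined by the given site, a rooted plane tree with $n$ vertices, and a displacement in $\mathbb Z^d\setminus\{0\}$ for each tree edge. There are at most $4^n$ such trees. For each of them, the number of choices of displacements whose lengths have product at most $(4e^4)^n$ is bounded by
\[
(4e^4)^{(d+1)n}\Big(\sum_{y\in\mathbb Z^d\setminus\{0\}}|y|_\infty^{-d-1}\Big)^{n}.
\]
The sum is finite, which proves the claim.
\end{proof}

The last lemma counts gauge fields with prescribed excitations. It plays the role of \cite[Lemma B.2]{Cao}. Recall that $q=|G|^{\binom d2}$.

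\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(a)] At most $|G|^{L^d+d-1}q^{|X|}$ configurations $\sigma$ on the torus have $\sigma_p=1$ for all plaquettes not based in $X$.
\item[(b)] Let $B$ and $K$ be as in Lemma \ref{lem:split}, and set $\sigma=1$ on the edges of $\partial B$. At most $|G|^{|B^\circ|}q^{|K|}$ configurations of the inner edges have $\sigma_p=1$ for all inner plaquettes not based in $K$. If $K=\emptyset$, there are exactly $|G|^{|B^\circ|}$, and each has trivial holonomy along every path in $B$ between two sites of $\partial B$.
\end{enumerate}
\end{lem}

\begin{proof}
The plaquette variables can take at most $q^{|X|}$ joint values in (a), and at most $q^{|K|}$ in (b). Given $\sigma_p$, any three edges of $p$ determine the fourth. It therefore suffices to find $L^d+d-1$ edges in (a), and $|B^\circ|$ edges in (b), which together with the plaquette variables determine $\sigma$.

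(a) Use coordinates in $\{0,\dots,L-1\}$. Write $(x;i)$ for the edge from $x$ to $x+e_i$, and call it \emph{wrapping} if $x_i=L-1$. We choose the $L^d-1$ non-wrapping edges $(x;i)$ with $x_j=0$ for all $j>i$, and the $d$ wrapping edges $(x;i)$ with $x_j=0$ for all $j\ne i$.

For any other non-wrapping edge $(x;i)$, let $j>i$ be the largest index with $x_j>0$. The plaquette based at $x-e_j$ in the directions $i,j$ contains $(x;i)$, $(x-e_j;i)$ and two chosen edges. So all non-wrapping edges are determined, by induction on the sum of the coordinates. For any other wrapping edge, pick $j\ne i$ with $x_j>0$. The same plaquette contains $(x;i)$, $(x-e_j;i)$ and two non-wrapping edges, and the same induction applies.

(b) We choose the edges $(y-e_1,y)$ with $y\in B^\circ$. An inner edge $(y,y+e_i)$ with $i\ne1$ is determined by the plaquette based at $y-e_1$ in the directions $1,i$, by induction on $y_1$. The remaining inner edges have the form $(y,y+e_1)$ with $y+e_1\in\partial B$. Each is determined by the plaquette based at $y-e_2$ in the directions $1,2$, by induction on $y_2$.

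If $K=\emptyset$, the gauge transformations supported in $B^\circ$ produce $|G|^{|B^\circ|}$ distinct admissible configurations from the trivial one. By the upper bound there are no others. Each of them has trivial holonomy between sites of $\partial B$.
\end{proof}

\end{document}
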